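\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\UClim}{UC-lim}

\title[Recurrence along intersective polynomials over function fields]{Single and multiple recurrence along intersective polynomials over global function fields}
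\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An integer polynomial satisfies the Furstenberg--S\'ark\"ozy theorem exactly when it is intersective, that is, has a root to every modulus. We determine what replaces this criterion in the ring of integers of a global function field of characteristic $p$. L\^e, Liu and Wooley conjectured, and Ackelsberg and Bergelson stated as a theorem, that intersectivity remains sufficient. We show that it is sufficient for all polynomials of degree $d$ if and only if $p\nmid d$. Over $\F_2[t]$ it fails for $(t^2+t)x^2+x+1$. We give an algebraic condition that is necessary and sufficient in every degree, for polynomial maps in any number of variables.

We then pass from pairs to patterns of arbitrary length. For polynomials $P_1,\dots,P_k$ of degree less than $p$, the polynomial Szemer\'edi theorem holds for all finite families of linear combinations of the $P_i$ if and only if the $P_i$ are polynomials without constant term in a single intersective polynomial. This gives Szemer\'edi's theorem along every intersective polynomial of degree less than $p$. It also shows that the joint intersectivity conjecture of Ackelsberg and Bergelson fails over every function field, already for cubics.
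\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a local-to-global principle in additive combinatorics. Kamae and Mend\`es France \cite{km}, extending the theorem of Furstenberg and S\'ark\"ozy, showed that every set of integers of positive density has a difference among the values of a polynomial $P$, unless a congruence rules this out. The same principle holds for longer patterns. This is due to Frantzikinakis \cite{fr} for arithmetic progressions with difference $P(n)$, to Bergelson, Leibman and Lesigne \cite{bll} for general polynomial patterns, and to Bergelson and Robertson \cite{br} over number fields. See \cite{fs} for recent progress in higher dimensions.

In characteristic $p$, polynomials with a root in the ring are well understood. They satisfy the polynomial Szemer\'edi theorem \cite{blm}, and over $\F_q[t]$ there are power-saving bounds for two-point patterns \cite{green,ls}. L\^e \cite[Problem 7]{le} asked whether roots to all moduli suffice for two-point patterns. L\^e, Liu and Wooley \cite{llw} conjectured that they even give a van der Corput set. Ackelsberg and Bergelson stated affirmative answers in \cite[Theorem 4.13]{ab} and \cite{ab2}, and conjectured the extension to longer patterns \cite[Conjecture 12.1]{ab}. We show that the principle is false in characteristic $p$, and we find the criteria that take its place. There are three main results.

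First, we characterize the polynomial maps that satisfy the Furstenberg--S\'ark\"ozy theorem over the ring of integers of a global function field (Theorem \ref{thm:single}). For polynomials in one variable of degree prime to $p$, the criterion reduces to intersectivity. In every degree divisible by $p$ it is strictly stronger (Corollary \ref{cor:degrees}). So the function field case of \cite[Theorem 4.13]{ab} needs to be corrected, and the conjecture of L\^e, Liu and Wooley is false.

Second, in degrees below $p$ we strengthen the Furstenberg--S\'ark\"ozy theorem to a multiple recurrence theorem, again with a necessary and sufficient condition (Theorem \ref{thm:multiple}). The length of the pattern is not restricted in terms of $p$.

Finally, we disprove \cite[Conjecture 12.1]{ab} over every global function field (Corollary \ref{cor:conjecture}).

Section \ref{sec:setting} fixes the setting. The results are stated and discussed in Sections \ref{sec:FS} and \ref{sec:Sz}. Those on single recurrence are proved in Section \ref{sec:FSproof}. Section \ref{sec:necessity} proves necessity in Theorem \ref{thm:multiple}. Sufficiency has an algebraic part (Section \ref{sec:algebra}) and an ergodic part (Section \ref{sec:ergodic}). Section \ref{sec:open} records what remains open.

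\section{Rings of integers of function fields and functions of finite degree}\label{sec:setting}

Throughout, $K$ is a finite extension of $\F_q(t)$, $p$ is its characteristic, and $\mO$ is the integral closure of $\F_q[t]$ in $K$. The ring $\mO$ is a Dedekind domain and a free $\F_p[t]$-module of finite rank. \emph{Ideals of $\mO$ are always nonzero}, and so have finite index. The field $K$ has degree $p$ over its subfield of $p$th powers. We fix $\theta\in\mO$ that is not a $p$th power in $K$.

A \emph{functional} is an $\F_p$-linear map to $\F_p$. The characters of $\mO^m$ are the maps $e_p\circ\lambda$, where $\lambda$ is a functional and $e_p(a)=e^{2\pi ia/p}$. A functional on $\mO$ is \emph{rational} if it vanishes on an ideal. An \emph{$\mO^m$-system} is a measure-preserving action of $(\mO^m,+)$ on a standard probability space. We write $d^*$ for upper Banach density, and $\UClim$ for a limit of averages that is the same along every F{\o}lner sequence. A subset of $\mO^l$ is \emph{syndetic} if it meets every coset of some finite subgroup. Otherwise its complement contains a F{\o}lner sequence of cosets of finite subgroups.

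A \emph{polynomial map} $P:\mO^l\to\mO^m$ is a tuple of polynomials with coefficients in $\mO$. It is \emph{intersective} if it has a zero modulo every ideal. In that case, for each ideal $I$, one of the finitely many residue classes modulo $I$ contains a zero of $P$ modulo every ideal. We call it a \emph{root class}. For $r\in\N_0^l$ we write $x^r=\prod x_i^{r_i}$ and $|r|=\sum r_i$, and we call $r$ \emph{separable} if some $r_i$ is prime to $p$.

A function $F$ between abelian groups has \emph{degree at most $e$} if it is annihilated by any $e+1$ difference operators $\partial_vF(x)=F(x+v)-F(x)$. For polynomial maps, ``degree'' keeps its usual meaning.

\begin{lemma}\label{lem:basic}
Let $V$ be a vector space over $\F_p$.
\begin{enumerate}[(1)]
\item Sums, products and compositions of functions of finite degree have finite degree, bounded in terms of the degrees involved. Every function from a finite abelian $p$-group to $\F_p$ has finite degree.
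\item If $F:V\to\F_p$ has degree at most $e$, then $F(v)=F(0)+\sum_{j=1}^eM_j(v,\dots,v)$ for some $j$-linear forms $M_j$.
\item If moreover $F\ne0$, there is a set of at most $2^e$ points every translate of which meets $\{F\neq0\}$.
\item If $U\le W\le V$ and $[W:U]<\infty$, then $U=H\cap W$ for some subgroup $H$ of finite index in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), see \cite{am}. For (2), fix an ordered basis. On each finite-dimensional coordinate subspace, $F$ is given by a unique polynomial with all exponents below $p$, and its total degree is at most $e$. Use the coefficients to define $M_j$ on nondecreasing tuples of basis vectors, and let $M_j$ vanish on the other tuples. For (3), a nonzero iterated difference of $F$ of the highest order is constant. For (4), add to $U$ a complement of $W$.
\end{proof}

\section{Intersectivity and the Furstenberg--S\'ark\"ozy theorem}\label{sec:FS}

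Theorem 4.13 of \cite{ab} asserts, among other things, that if $P\in\mO[x]$ is intersective, then every set of positive density has a difference of the form $P(n)$. The following example shows otherwise.

\begin{example}\label{eg:quadratic}
Let $\mO=\F_2[t]$ and
\[
P(x)=(tx+1)\big((t+1)x+1\big)=(t^2+t)x^2+x+1 .
\]
Modulo any prime power, one of $t$ and $t+1$ is invertible. So $P$ is intersective by the Chinese remainder theorem. Define a functional by
\[
\lambda\Big(\sum_ja_jt^j\Big)=a_0+a_1+a_3+a_7+a_{15}+\cdots,
\]
so that $\lambda(t^j)=1$ exactly when $j+1$ is a power of $2$. The polynomial $\eta=P-1$ is additive, and $\eta(t^j)=t^{2j+2}+t^{2j+1}+t^j$. Since $\lambda(t^{2j+2})=0$ and $\lambda(t^{2j+1})=\lambda(t^j)$, we have $\lambda\circ\eta=0$. Thus $\lambda(P(n))=1$ for all $n$. The subgroup $\ker\lambda$ has density $1/2$, and no two of its elements differ by a value of $P$.
\end{example}

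\begin{remark}
The gap in \cite[Section 8]{ab} is in the proof of (i)$\implies$(iii). There one chooses $r$ with $m\mid P(r)$, and a character that is constant on $P(m\mO+r)$ is taken to equal $1$ on that set. For an irrational character this does not follow from divisibility, and it fails for $e_2\circ\lambda$ above. The number field case and the other implications are not affected. The example also contradicts the equivalence of (P2) and (P3) in \cite{ab2}, and it answers \cite[Question 1]{llw} in the negative.
\end{remark}

The remedy is to replace ideals by subgroups adapted to $P$. As in \cite{bl}, every polynomial map $P:\mO^l\to\mO^m$ can be written uniquely as a finite sum
\[
P(x)=P(0)+\sum_{r\text{ separable}}\eta_r(x^r),
\]
where $\eta_r(y)=\sum_j y^{p^j}c_{r,j}$ with $c_{r,j}\in\mO^m$. For an ideal $I$, put $\Lambda_P(I)=\sum_r\eta_r(I)$. This is a subgroup of $I\mO^m$, possibly of infinite index.

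\begin{definition}
The map $P$ is \emph{strongly intersective} if for every ideal $I$ there is $n\in\mO^l$ with $P(n)\in\Lambda_P(I)$.
\end{definition}

Below, $\nu$ denotes a finite positive measure on the dual group of $\mO^m$, and $\hat\nu(s)=\int\chi(s)\,d\nu(\chi)$. A set $D\subseteq\mO^m\setminus\{0\}$ is a \emph{van der Corput set} if $\hat\nu|_D=0$ implies $\nu(\{1\})=0$.

\begin{theorem}\label{thm:single}
For a nonconstant polynomial map $P:\mO^l\to\mO^m$, the following are equivalent:
\begin{enumerate}[(i)]
\item $P$ is strongly intersective;
\item $P$ takes a value in every subgroup of finite index in $\mO^m$;
\item for all $\nu$ and $\eps>0$, the set $\{n:P(n)\ne0,\ \operatorname{Re}\hat\nu(P(n))>\nu(\{1\})-\eps\}$ is syndetic;
\item the nonzero values of $P$ form a van der Corput set;
\item for every $\mO^m$-system $(X,\mu,T)$, measurable $A\subseteq X$ and $\eps>0$, the set
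\[
\{n:P(n)\ne0,\ \mu(A\cap T_{P(n)}^{-1}A)>\mu(A)^2-\eps\}
\]
is syndetic;
\item every $E\subseteq\mO^m$ with $d^*(E)>0$ has two distinct elements that differ by a value of $P$;
\item in every finite coloring of $\mO^m$, two distinct elements of one color differ by a value of $P$.
\end{enumerate}
If $l=m=1$, they are also equivalent to:
\begin{enumerate}
\item[(viii)] in every finite coloring of $\mO$, the equation $x-y=P(z)$ has a monochromatic solution with $x,y,z$ distinct.
\end{enumerate}
\end{theorem}

Thus the dynamical and combinatorial conditions of \cite[Theorem 4.13]{ab} are equivalent to one another, and only the algebraic condition has to change. The next result measures the change.

\begin{corollary}\label{cor:degrees}
Let $P\in\mO[x]$ be nonconstant and let $d\ge1$.
\begin{enumerate}[(1)]
\item Suppose that $P$ contains a monomial $x^r$ with $p\nmid r$, and no monomial $x^{rp^j}$ with $j\ge1$. Then $P$ is strongly intersective if and only if it is intersective.
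\item Every intersective polynomial of degree $d$ in $\mO[x]$ is strongly intersective if and only if $p\nmid d$.
\item Every multiple of $P$ in $\mO[x]$ is strongly intersective if and only if $P$ has a root in $\mO$.
\end{enumerate}
\end{corollary}

\section{Intersectivity and the polynomial Szemer\'edi theorem}\label{sec:Sz}

Polynomials are \emph{jointly intersective} if they have a common root modulo every ideal. Over $\Z$, this is the condition for the polynomial Szemer\'edi theorem. It means that the polynomials are \emph{multiples of} one intersective polynomial \cite{bll}, so it passes to linear combinations. Over $\mO$, the theorem holds for all linear combinations only when they are \emph{polynomials in} one intersective polynomial.

\begin{theorem}\label{thm:multiple}
Let $P_1,\dots,P_k\in\mO[x]$ be nonconstant of degree less than $p$, and let $\mathcal M=\mO P_1+\dots+\mO P_k$. The following are equivalent:
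\begin{enumerate}[(i)]
\item there are an intersective $h\in\mO[x]$ and $Q_1,\dots,Q_k\in K[y]$ with $Q_i(0)=0$ and $P_i=Q_i\circ h$;
\item for every finite $\mS\subseteq\mathcal M$, every $\mO$-system $(X,\mu,T)$ and every $A\subseteq X$ with $\mu(A)>0$, there is $c>0$ such that
\[
\Big\{n\in\mO:\mu\Big(\bigcap_{S\in\mS}T_{S(n)}^{-1}A\Big)>c\Big\}
\]
is syndetic;
\item for every finite $\mS\subseteq\mathcal M$ and every $E\subseteq\mO$ with $d^*(E)>0$, there are $x,n\in\mO$ such that the elements $x+S(n)$, $S\in\mS$, are distinct and lie in $E$;
\item for every finite $\mS\subseteq\mathcal M$ and every finite coloring of $\mO$, some set $\{x+S(n):S\in\mS\}$ is monochromatic.
\end{enumerate}
The implication (iv)$\implies$(i) holds without any restriction on the degrees.
\end{theorem}

The case $k=1$ gives a function field counterpart of the theorem of Frantzikinakis \cite{fr}. For $C=\{0,1\}$ it is the Furstenberg--S\'ark\"ozy theorem.

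\begin{corollary}
Let $h\in\mO[x]$ be intersective with $1\le\deg h<p$. For every finite $C\subseteq\mO$, every $E\subseteq\mO$ with $d^*(E)>0$ contains a set $x+h(n)C$ with $h(n)\ne0$.
\end{corollary}

By Corollary \ref{cor:degrees}(2), this is false in degree $p$.

Conjecture 12.1 of \cite{ab} predicts that, for nonconstant jointly intersective $P_1,\dots,P_k$, every set of positive density contains some $\{x,x+P_1(n),\dots,x+P_k(n)\}$. Example \ref{eg:quadratic} refutes this with $k=1$. One might hope to save the conjecture by assuming that the degrees are small compared to $p$, but this is not possible.

\begin{corollary}\label{cor:conjecture}
Over every global function field, \cite[Conjecture 12.1]{ab} fails for a single polynomial of degree $p$, and also for a finite family of polynomials of degree at most $3$.
\end{corollary}

\begin{proof}
The first claim follows from Corollary \ref{cor:degrees}(2) and Theorem \ref{thm:single}(ii). For the second, take the intersective polynomial $P=(tx+1)((t+1)x+1)$, which has no root in $\mO$. Suppose that the pair $P,xP$ satisfies Theorem \ref{thm:multiple}(i). The degrees $2$ and $3$ are coprime, so $h=ax+b$ is linear. As $h$ has a root modulo $a$, it has a root in $\mO$. Then so does $P$, a contradiction. Hence (iv) fails for some $\mS$ and some coloring. The nonzero members of $\mS$ are multiples of $P$, so they are nonconstant and jointly intersective. Any color class of positive density violates the conjecture.
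\end{proof}

\section{Necessary and sufficient conditions for single recurrence}\label{sec:FSproof}

We need the following form of Weyl's theorem. Over $\F_q[t]$ it follows from work of Bergelson and Leibman \cite{bl}; see also \cite{a,cgllw}. We include a short proof that covers every $K$.

\begin{theorem}\label{thm:weyl}
Let $R\subseteq\N_0^l$ be a finite set of separable exponents, and let $\lambda_r$, $r\in R$, be functionals on $\mO$, not all rational. Put $G(n)=\sum_r\lambda_r(n^r)$. Then $\UClim_{n\in I\mO^l}e_p(G(a+n))=0$ for every $a\in\mO^l$ and every ideal $I$.
\end{theorem}

\begin{proof}
The rational $\lambda_r$ contribute constants on residue classes modulo a smaller ideal. So we may assume that no $\lambda_r$ is rational.

For a $D$-linear form $\Theta$ on a vector space over $\F_p$, let $b(\Theta)$ be the infimum of $\E_{y\in V_1\times\dots\times V_D}e_p(\Theta(y))$ over finite subspaces $V_i$. Averaging first over $y_i$ shows that this mean is nonnegative and does not increase when $V_i$ grows. Composing the individual variables with linear maps cannot decrease $b$. By \cite[Theorem 1.5]{lovett}, $b(\Theta+\Theta')\ge b(\Theta)b(\Theta')$.

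Let $D$ be the maximum, over $r\in R$, of the sum of all base $p$ digits of all entries of $r$. The $D$-fold difference of $G$ is a $D$-linear form $\Theta_G$ on $I\mO^l$. For a finite subgroup $V$ and any $a'$, the Cauchy--Schwarz inequality gives
\[
|\E_{n\in V}e_p(G(a'+n))|^{2^D}\le\E_{y\in V^D}e_p(\Theta_G(y)).
\]
It therefore suffices to show that $b(\Theta_G)=0$. Suppose not.

Fix $r$ attaining $D$, and use its digits to write $n^r=\prod_{i=1}^Dn_{j_i}^{p^{a_i}}$. Restricting the $i$th variable of $\Theta_G$ to the $j_i$th coordinate axis gives a form on $I$,
\[
\Theta(y)=\sum_{\mathbf c}\mu_{\mathbf c}\big(y_1^{p^{c_1}}\cdots y_D^{p^{c_D}}\big),\qquad b(\Theta)>0 .
\]
The sum is finite, and $\min_ic_i=0$ for each $\mathbf c$ by separability. The functional $\mu_{\mathbf a}$ is $\lambda_r$ times the product of the factorials of the digits of $r$, so it is not rational.

Let $\F_p[t_1,\dots,t_D]$ act on forms, with $t_i$ replacing $y_i$ by $ty_i$. The forms with $b>0$ make up a submodule. A polynomial $u$ multiplies the argument of $\mu_{\mathbf c}$ by $u(t^{p^{c_1}},\dots,t^{p^{c_D}})$. If $\mathbf c\ne\mathbf a$, there are $i,j$ with $a_i+c_j\ne a_j+c_i$. For $u=t_i^{p^{c_j}}-t_j^{p^{c_i}}$, the multiplier is then zero at $\mathbf c$ and nonzero at $\mathbf a$. Applying the product of these polynomials, we find $\kappa\in\mO\setminus\{0\}$ such that $\Theta'(y)=\mu_{\mathbf a}(\kappa\prod_iy_i^{p^{a_i}})$ has $b(\Theta')>0$.

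Say $a_1=0$. For nonzero $y_2,\dots,y_D$, the functional $\Theta'(\cdot,y_2,\dots,y_D)$ is nonzero on $I$. Given $V_2,\dots,V_D$, a large enough $V_1$ therefore makes the mean of $e_p(\Theta')$ at most $\sum_{i\ge2}|V_i|^{-1}$. Hence $b(\Theta')=0$, a contradiction.
\end{proof}

The next proof follows the spectral scheme of \cite{km,ab}, with $\Lambda_P(I)$ in place of $I$.

\begin{proof}[Proof of Theorem \ref{thm:single}]
(ii)$\implies$(i). The values of $P$ lie in $W=\F_pP(0)+\Lambda_P(\mO)$, and $\Lambda_P(I)$ has finite index in $W$. By Lemma \ref{lem:basic}(4), $\Lambda_P(I)=H\cap W$ with $H$ of finite index in $\mO^m$. A value of $P$ in $H$ lies in $\Lambda_P(I)$.

(i)$\implies$(iii). Let $D_I$ be the group of characters that are trivial on $\Lambda_P(I)$, and let $D=\bigcup_ID_I$. The union is countable and directed, so $\nu(D\setminus D_I)<\eps/2$ for some $I$. Choose $a$ with $P(a)\in\Lambda_P(I)$. For $n\in a+I\mO^l$ we have
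\[
P(n)=P(a)+\sum_r\eta_r(n^r-a^r)\in\Lambda_P(I),
\]
so $\chi(P(n))=1$ for all $\chi\in D_I$. If $\chi=e_p\circ\lambda\notin D$, then some $\lambda\circ\eta_r$ is not rational, and $\chi\circ P$ has mean zero on $a+I\mO^l$ by Theorem \ref{thm:weyl}. By dominated convergence, every F{\o}lner sequence $(\Phi_N)$ in $I\mO^l$ satisfies
\[
\liminf_{N\to\infty}\E_{n\in a+\Phi_N}\operatorname{Re}\hat\nu(P(n))\ge\nu(D_I)-\eps/2\ge\nu(\{1\})-\eps/2 .
\]
The zero set of $P$ has upper Banach density $0$. So the complement of the set in (iii) contains no such sequence $a+\Phi_N$, and (iii) follows.

The implication (iii)$\implies$(iv) is immediate. For (iv)$\implies$(ii), take $\nu$ to be the uniform measure on the annihilator of the subgroup. For (iii)$\implies$(v), take the spectral measure of $1_A$, which has $\nu(\{1\})\ge\mu(A)^2$. The Furstenberg correspondence principle gives (v)$\implies$(vi), and (vi)$\implies$(vii) is clear. Coloring by cosets gives (vii)$\implies$(ii).

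Finally let $l=m=1$. Clearly (viii) implies (vii). We deduce (viii) from (iii) by Bergelson's argument \cite{b86}, as in \cite{ab}. Let $C_i$ be the color classes. Choose a F{\o}lner sequence along which all the densities $\varphi_i(s)=d(C_i\cap(C_i-s))$ exist. Then $\varphi_i=\hat\nu_i$ with $\nu_i(\{1\})\ge d(C_i)^2$. Apply (iii) to the convolution of those $\nu_i$ with $d(C_i)>0$. We get a syndetic set of $z$ with $P(z)\ne0$ and $\varphi_i(P(z))>0$ for all these $i$. Some such $z$ lies in a class $C_i$ of positive density. Then $y,y+P(z)\in C_i$ for infinitely many $y$.
\end{proof}

The failure of the local-to-global principle comes from the following observation. It is similar in spirit to the use of Artin--Schreier torsors to detect integral points in \cite{hv}.

\begin{lemma}\label{lem:additive}
Let $L\in\mO[y]$ be a nonzero additive polynomial and $I$ an ideal. There is a subgroup $H$ of finite index in $\mO$ such that, whenever $L(n)\in H$, the element $n$ is congruent modulo $I$ to one of the finitely many roots of $L$ in $\mO$.
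\end{lemma}

\begin{proof}
Use Lemma \ref{lem:basic}(4) to choose $H$ with $H\cap L(\mO)=L(I)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degrees}]
(1) Here $\eta_r(y)=cy$ with $c\ne0$, so $cI\subseteq\Lambda_P(I)\subseteq I$.

(2) If $p\nmid d$, apply (1) to the leading monomial. If $d=pe$, put
\[
\alpha_j=\frac{1-j}{t^e}+\frac{j}{(t+1)^e}\quad(j\in\F_p),\qquad A(y)=(t^2+t)^{d}\prod_{j\in\F_p}(y-\alpha_j)\in\mO[y].
\]
The polynomial $A(x^e)$ has degree $d$ and vanishes at $1/t$ and $1/(t+1)$. At each prime one of these is integral, so $A(x^e)$ is intersective. The $\alpha_j$ form a coset of an additive group, so $\eta=A-A(0)$ is additive. No $\alpha_j$ lies in $\mO$, so $A(0)\notin\eta(\mO)$. Hence some functional vanishes on $\eta(\mO)$ and equals $1$ at $A(0)$. Its kernel contains no value of $A(x^e)$.

(3) A polynomial with a root in $\mO$ is strongly intersective. Suppose that $P$ has none. The powers $x^{p^j}$ are linearly dependent in $K[x]/(P)$, so some nonzero multiple $L$ of $P$ in $\mO[x]$ is additive. Choose an ideal $I$ with $P(\rho)\notin I$ for all roots $\rho\in\mO$ of $L$, and take $H$ from Lemma \ref{lem:additive}. Then $(P(n),L(n))\notin I\times H$ for all $n$. The additive map $(u,v)\mapsto u^p+\theta v^p$ is injective, so by Lemma \ref{lem:basic}(4) the group $I\times H$ is the preimage of a subgroup of finite index. That subgroup contains no value of $P^p+\theta L^p$.
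\end{proof}

\section{Obstructions to multiple recurrence}\label{sec:necessity}

In this section we prove (iv)$\implies$(i) in Theorem \ref{thm:multiple}. The point is that long linear patterns detect products of the $P_i$, and among combinations of these products we find an additive polynomial to which Lemma \ref{lem:additive} applies.

\begin{lemma}\label{lem:coloring}
Let $M:\mO^e\to\F_p$ be $e$-linear. There are a finite coloring of $\mO$ and a finite set $C\subseteq\mO$ such that $M(y_1,\dots,y_e)=0$ whenever a set $\{x+\sum_ic_iy_i:c_i\in C\}$ is monochromatic.
\end{lemma}

\begin{proof}
View $M$ as a functional on the tensor power $\mO^{\otimes e}$ over $\F_p$. This is a free module over $\F_p[t]^{\otimes e}=\F_p[t_1,\dots,t_e]$, and permutations $\pi$ of the factors act on it. Put $u=t_1t_2^2\cdots t_e^e$ and
\[
f(Z)=\prod_{\pi\ne\mathrm{id}}(Z-\pi u)=\sum_{0\le j<e!}v_jZ^j .
\]
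Multiplication by $f(u)\ne0$ is injective, so $M(z)=M'(f(u)z)$ for some functional $M'$. Color $x$ by the tuple $(M'(v_jx^{\otimes e}))_j$. Let $C$ consist of $0$ and the $t^{ij}$ with $1\le i\le e$ and $0\le j<e!$.

Given a monochromatic set, put $y=y_1\otimes\dots\otimes y_e$. Differencing the $j$th component of the color in the $e$ directions $t^{ij}y_i$ gives $\sum_\pi M'(v_j\,\pi(u^jy))=0$. Summing over $j$, we get $0=\sum_\pi M'(f(\pi u)\,\pi y)=M'(f(u)y)=M(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multiple}, (iv)$\implies$(i)]
Let $\mathcal B$ be the $\mO$-span of the nonempty products of the $P_i$, with repetitions allowed. We claim that
\begin{equation}\label{eq:products}
\text{for all $G_1,\dots,G_s\in\mathcal B$ and $H\le\mO$ of finite index, some $n$ has $G_1(n),\dots,G_s(n)\in H$.}
\end{equation}
Indeed, $H$ is cut out by finitely many functionals $\lambda$, and each $\lambda(G_j(n))$ is a sum of expressions $\lambda(cP_{i_1}(n)\cdots P_{i_e}(n))$. Apply Lemma \ref{lem:coloring} to each of the forms $\lambda(cy_1\cdots y_e)$. Then apply (iv) to the product of the colorings and to the set of all the resulting polynomials $c_1P_{i_1}+\dots+c_eP_{i_e}$.

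By the polynomial form of L\"uroth's theorem \cite[Section 1.2]{schinzel}, a field between $K$ and $K(x)$ that contains a nonconstant polynomial is generated over $K$ by a polynomial. Thus $K(P_1,\dots,P_k)=K(g)$, where we may take $g\in\mO[x]$, and $P_i=R_i\circ g$ with $R_i\in K[y]$. The ring $K[y]$ is a finite module over $K[R_1,\dots,R_k]$ and has the same field of fractions. So the $K$-span of the nonempty products of the $R_i$ has finite codimension in $K[y]$, and it contains a nonzero combination $L$ of the powers $y^{p^j}$. After scaling, $L\in\mO[y]$ and $L\circ g\in\mathcal B$.

Let $I$ be an ideal. By \eqref{eq:products} and Lemma \ref{lem:additive}, there are $n\in\mO$ and a root $\rho\in\mO$ of $L$ such that
\[
g(n)\equiv\rho\quad\text{and}\quad P_1(n)\equiv\dots\equiv P_k(n)\equiv0\pmod I .
\]
Since $L$ has finitely many roots, one $\rho$ works for every $I$. Hence $h=g-\rho$ is intersective. Choose $c\in\mO\setminus\{0\}$ with $cR_i\in\mO[y]$. Then $cR_i(\rho)$ lies in every ideal, so $R_i(\rho)=0$. Take $Q_i(y)=R_i(y+\rho)$.
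\end{proof}

\section{Functions of finite degree on the values of an intersective polynomial}\label{sec:algebra}

The counterexamples above come from functions of finite degree that separate $0$ from the values of a polynomial map. We now show that no such function exists for an intersective polynomial of degree prime to $p$. The induction requires several variables.

Call a polynomial map $h:\mO^l\to\mO^m$ of degree $d\ge1$ \emph{admissible} if it is intersective and the Jacobian matrix of its homogeneous part $g$ of degree $d$ has rank $m$ over $K(x_1,\dots,x_l)$. For $l=m=1$, the rank condition says that $p\nmid d$.

\begin{theorem}\label{thm:closure}
Let $h:\mO^l\to\mO^m$ be admissible, and let $F:\mO^m\to\F_p$ have finite degree. If $F\circ h=0$, then $F(0)=0$.
\end{theorem}

Carries in base $p$ obstruct an induction on the degree of $F$, so we use another measure of complexity. A \emph{term of dimension at most $\delta$} is a function on $\mO^m$ of the form
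\[
s\mapsto\lambda\big(\sigma_1(s^{r_1})\cdots\sigma_k(s^{r_k})\big),\qquad k\ge1,\quad r_i\in\N_0^m\setminus\{0\}.
\]
Here the $\sigma_i:\mO\to B$ are ring homomorphisms into a finitely generated $\F_p$-algebra of Krull dimension at most $\delta$, and $\lambda$ is a functional on $B$. The \emph{weight} of the term is $\sum_i|r_i|$.

We call $(B;\sigma_1,\dots,\sigma_k)$ a \emph{frame} if $B$ is a domain generated by the images of the $\sigma_i$, each $\sigma_i$ is injective, and $\sigma_i\ne\sigma_j^{p^a}$ for $i\ne j$ and $a\ge0$. (Powers are pointwise.) A term is \emph{reduced} if its data form a frame and every $r_i$ is separable.

\begin{lemma}\label{lem:artin}
For a frame, no nonzero polynomial over $B$ vanishes at $(\sigma_1(x),\dots,\sigma_k(x))$ for all $x\in\mO$.
\end{lemma}

\begin{proof}
By Artin's theorem \cite[VI, Theorem 12.1]{lang}, additive maps into an infinite field that satisfy a nonzero polynomial relation satisfy a nonzero additive one. That would be a linear relation among the distinct ring homomorphisms $\sigma_i^{p^a}$, contrary to Dedekind's theorem on the independence of characters.
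\end{proof}

The first step is a restriction of scalars along a power of Frobenius, which removes nilpotents.

\begin{lemma}\label{lem:clean}
Let $h$ be admissible, and let $F-F(0)$ be a finite sum of terms of dimension at most $\delta$. Then there are an additive map $\Psi:\mO^{m'}\to\mO^m$ and an admissible $h':\mO^{l'}\to\mO^{m'}$ such that $\Psi\circ h'$ takes values in $h(\mO^l)$, and $F\circ\Psi-F(0)$ is a finite sum of reduced terms of dimension at most $\delta$.
\end{lemma}

\begin{proof}
Choose a power $N$ of $p$ such that $z^N=0$ for all nilpotent $z$ in the rings $B$ of the given terms. Consider the finitely many maps $\mO\to B/\mathfrak P$ induced by the $\sigma_i$, with $\mathfrak P$ a minimal prime. Choose $c\in\mO\setminus\{0\}$ in the kernel of all those that are not injective.

The map $\psi(s_0,\dots,s_{N-1})=\sum_i\theta^is_i^N$ is an additive bijection from the Cartesian power $K^N$ to $K$, and $\psi(zs)=z^N\psi(s)$. Since $\mO$ is a finite module over its subring of $N$th powers, $\psi(\mO^N)$ contains an ideal. Apply $\psi$ coordinatewise to vectors and put $\Psi(s)=\psi(cs)$. Choose $b\in\mO\setminus\{0\}$ with $b\mO\subseteq\Psi(\mO^N)\subseteq\psi(\mO^N)$.

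A term composed with $\Psi$ expands into functions $\lambda'\big(\prod_i\sigma_i((cs)^{r_i'})\big)$, where $r_i'\ne0$ and $\lambda'(z)=\lambda(\kappa z^N)$ for some $\kappa\in B$. The functional $\lambda'$ vanishes on the nilradical, so it is a sum of functionals on the domains $B/\mathfrak P$. By the choice of $c$, the summands with a noninjective $\sigma_i$ vanish. In the others, absorb the factors $\sigma_i(c)$ into the functional. Merge the factors whose homomorphisms differ by powers of Frobenius into one factor $\sigma(s^r)$. Write this as $\sigma^{p^a}(s^{r'})$, where $r=p^ar'$ with $r'$ separable, and pass to the subring generated by the resulting homomorphisms. This gives reduced terms of dimension at most $\delta$.

Let $a+b^2\mO^l$ be a root class of $h$, and define $h'(u)=\Psi^{-1}\big(h(a+b\psi(u))\big)$ for $u\in\mO^{lN}$. All coefficients of $h(a+bx)$ are divisible by $b$. Therefore
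\[
h(a+b\psi(u))=\sum_{|\beta|\le d}(u^\beta)^N\kappa_\beta\quad\text{with }\kappa_\beta\in b\mO^m,\qquad h'(u)=\sum_{|\beta|\le d}u^\beta\,\Psi^{-1}(\kappa_\beta),
\]
and $h'$ is a polynomial map into $\mO^{mN}$. It is intersective, because $a+b\psi(\mO^{lN})$ contains the root class and $\Psi^{-1}(z^Nb\mO^m)\subseteq z\mO^{mN}$ for $z\in\mO$. Its part of degree $d$ is $\Psi^{-1}(b^dg(\psi(u)))$. The derivative of this at $u\in K^{lN}$ is $v\mapsto\Psi^{-1}\big(b^d\,Dg(\psi(u))\,\psi(v)\big)$, which is surjective whenever $Dg(\psi(u))$ is. So $h'$ is admissible.
\end{proof}

\begin{lemma}\label{lem:drop}
Let $h$ be admissible, $F\circ h=0$ and $\delta\ge1$. If $F-F(0)$ is a finite sum of reduced terms of dimension at most $\delta$, then it is a finite sum of terms of dimension at most $\delta-1$.
\end{lemma}

\begin{proof}
Among the frames of dimension exactly $\delta$, identify those that are isomorphic after reordering the $\sigma_i$. Group their terms into \emph{blocks} according to frame and weight, and let $F'$ be the sum of the remaining terms. We show that a block of the largest weight $w$ is a sum of terms of dimension at most $\delta-1$. The argument does not need the terms of $F'$ to be reduced, so we can then move this block into $F'$ and repeat.

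Let the block have frame $(B;\sigma_1,\dots,\sigma_k)$, and write it as
\[
\sum_{\br\in\mathcal E}\lambda_\br(s^{[\br]}),\qquad s^{[\br]}=\prod_i\sigma_i(s^{r_i}),
\]
where $\mathcal E$ is the set of all $k$-tuples of separable exponents of weight $w$. Let $\Gamma$ be the finite group of automorphisms of $B$ that permute the $\sigma_i$. It acts on $\mathcal E$ so that $\gamma(s^{[\br]})=s^{[\gamma\br]}$. Put $\bar\lambda_\br=\sum_{\gamma\in\Gamma}\lambda_{\gamma\br}\circ\gamma$.

\smallskip
\emph{Step 1: linear relations among the $\bar\lambda_\br$.}
Let $x=(u,y_1,\dots,y_k)\in(\mO^l)^{k+1}$. Expanding every term in the identity $F(h(u+y_1+\dots+y_k))=0$ gives
\begin{equation}\label{eq:expansion}
\sum_{\chi'}\mu_{\chi'}(\chi'(x))=0 .
\end{equation}
A term with data $(B';\tau_1,\dots,\tau_{k'})$ and exponents $r'_j$ contributes monomials $\chi'(x)=\prod_j\tau_j(x^{\alpha_j})$ with $|\alpha_j|\le d|r_j'|$, and functionals $\mu_{\chi'}$ on $B'$. The constant $F(0)$ contributes $\chi'=1$ with $B'=\F_p$. Each $\chi'$ extends to a ring homomorphism on the monoid algebra $\mathcal R$ over $\F_p$ of $(\mO^l)^{k+1}$ under coordinatewise multiplication. By linearity, \eqref{eq:expansion} holds on all of $\mathcal R$.

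Fix $j_1,\dots,j_k\in\{1,\dots,l\}$ and $\beta_1,\dots,\beta_k\in\N_0^l$ with $\sum_i(|\beta_i|+1)=dw$. Put
\[
\chi(x)=\prod_i\sigma_i(u^{\beta_i}y_{i,j_i}).
\]
Taking $u=(1,\dots,1)$ shows that $\chi(\mathcal R)=B$. We claim that if $\ker\chi'\subseteq\ker\chi$, then $\chi'$ comes from our block and $\chi'=\gamma\circ\chi$ for some $\gamma\in\Gamma$.

Indeed, $\chi'(\mathcal R)$ then maps onto $B$, so $B'$ contains $\delta$ algebraically independent elements. Hence $\chi'$ comes from some block. A surjection between domains of the same finite transcendence degree over $\F_p$ is injective, so $\chi'=\iota\circ\chi$ for an embedding $\iota:B\to B'$. Setting all coordinates other than $y_{i,j_i}$ equal to $1$ shows that the additive map $\iota\circ\sigma_i$ is a monomial in the $\tau_j$. By Lemma \ref{lem:artin} this monomial is an additive polynomial, so $\iota\circ\sigma_i=\tau_{\pi(i)}^{p^{a_i}}$ for some $\pi(i)$ and $a_i\ge0$. The map $\pi$ is injective because the $\sigma_i$ form a frame. By Lemma \ref{lem:artin} again, $x^{\alpha_{\pi(i)}}=(u^{\beta_i}y_{i,j_i})^{p^{a_i}}$. Therefore
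\[
dw\le\sum_ip^{a_i}(|\beta_i|+1)=\sum_i|\alpha_{\pi(i)}|\le d\sum_i|r'_{\pi(i)}|\le dw .
\]
So all $a_i$ vanish, $\pi$ is onto, and the term has weight $w$. Thus $\iota$ is an isomorphism of frames, which proves the claim.

Since $\ker\chi$ is prime, there is $v\in\mathcal R$ with $\chi(v)\ne0$ that is killed by all the other $\chi'$. Let $C_\br\in B$ be the coefficient of the monomial $\chi$ in $h(u+\sum_iy_i)^{[\br]}$. The coefficient of $\gamma\circ\chi$ in $h(u+\sum_iy_i)^{[\gamma\br]}$ is then $\gamma(C_\br)$. Evaluating \eqref{eq:expansion} on $v\mathcal R$ gives
\begin{equation}\label{eq:relations}
\sum_{\br\in\mathcal E}\bar\lambda_\br\big(C_\br\,\chi(v)\,z\big)=0\qquad\text{for all }z\in B .
\end{equation}

\smallskip
\emph{Step 2: the $\bar\lambda_\br$ vanish on a nonzero ideal of $B$.}
The element $C_\br$ is the product over $i$ of $\sigma_i$ applied to the coefficient of $u^{\beta_i}$ in $\partial(h^{r_i})/\partial u_{j_i}$. It vanishes unless $|\beta_i|+1=d|r_i|$ for every $i$, and in that case $h$ may be replaced by $g$. So, as the $\beta_i$ and $j_i$ vary, $C_\br$ runs through the coordinates of the tensor product of $1$-forms
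\[
\omega_\br=\sigma_1\big(\mathrm d(g^{r_1})\big)\otimes\dots\otimes\sigma_k\big(\mathrm d(g^{r_k})\big),
\]
where $\sigma_i$ acts on coefficients.

The forms $\mathrm d(g^r)$ with $r$ separable are linearly independent over $K$. To see this, let $G$ be a nontrivial combination of separable monomials. Some partial derivative $G_i$ of $G$ is nonzero. The forms $\mathrm dg_1,\dots,\mathrm dg_m$ are linearly independent over $K(u)$, so $g_1,\dots,g_m$ are algebraically independent by the Jacobian criterion. Hence $\mathrm d(G\circ g)=\sum_iG_i(g)\,\mathrm dg_i\ne0$.

Linear independence survives field extensions and tensor products, so the $\omega_\br$ are linearly independent over the fraction field of $B$. The functionals on $B$ form a $B$-module. After tensoring it with the fraction field, the relations \eqref{eq:relations} force every $\bar\lambda_\br$ to be zero. Thus some $b_1\in B\setminus\{0\}$ satisfies $\bar\lambda_\br(b_1B)=0$ for all $\br$.

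\smallskip
\emph{Step 3: lowering the dimension.}
By Dedekind's theorem there is $b_2\in b_1B$ with $b_0=\sum_\gamma\gamma(b_2)\ne0$. Let
\[
W=\{z\in B^{\mathcal E}:\gamma(z_\br)=z_{\gamma\br}\text{ for all }\gamma,\br\}.
\]
This group contains $(s^{[\br]})_\br$ for every $s$. For $z\in W$,
\[
\sum_\br\lambda_\br(b_0z_\br)=\sum_\br\bar\lambda_\br(b_2z_\br)=0 .
\]
Since $b_0$ is $\Gamma$-invariant and $B$ is a domain, $b_0W=W\cap b_0B^{\mathcal E}$. So on $W$, the functional $\sum_\br\lambda_\br(z_\br)$ agrees with a functional on $(B/b_0B)^{\mathcal E}$. This writes the block as a sum of terms over $B/b_0B$, which has dimension at most $\delta-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure}]
By Lemma \ref{lem:basic}(2), $F-F(0)$ is a finite sum of terms over the rings $\mO^{\otimes j}$. Replacing $(F,h)$ by the pair $(F\circ\Psi,h')$ of Lemma \ref{lem:clean} preserves $F(0)$ and the identity $F\circ h=0$. Alternating Lemmas \ref{lem:clean} and \ref{lem:drop}, we reach a pair for which $F-F(0)$ is a sum of reduced terms of dimension $0$. There are no such terms, since $\mO$ does not embed in a finite ring. So $F$ is constant, and $F\circ h=0$ gives $F(0)=0$.
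\end{proof}

\section{Multiple recurrence along intersective polynomials}\label{sec:ergodic}

We now prove (i)$\implies$(ii) in Theorem \ref{thm:multiple}. Until the last proof, $(X,\mu,T)$ is an ergodic $\mO$-system. For measurable $G:X\to\F_p$, write $\partial_sG=G\circ T_s-G$. Let $\mA_e$ be the space of those $G$, modulo null sets, that are annihilated by any $e+1$ operators $\partial_s$. Then $\mA_e\mA_{e'}\subseteq\mA_{e+e'}$. Let $\mY_e$ be the invariant $\sigma$-algebra generated by $\mA_e$, let $Y_e$ be the corresponding factor, and put $\mY=\bigvee_e\mY_e$. By ergodicity, $Y_0$ is a point.

The Gowers--Host--Kra seminorms are defined by $\|f\|_{U^1}=|\int f\,d\mu|$ and
\[
\|f\|_{U^{k+1}}^{2^{k+1}}=\lim_{j\to\infty}\E_{s\in V_j}\|\Delta_sf\|_{U^k}^{2^k},\qquad \Delta_sf=\bar f\cdot T_sf,
\]
where $(V_j)$ is any increasing sequence of finite subgroups with union $\mO$. A \emph{phase polynomial} of degree at most $e$ is a measurable $\phi:X\to S^1$ that any $e+1$ operators $\Delta_s$ send to $1$. Since $(\mO,+)\cong\F_p^\omega$, the theorem of Bergelson, Tao and Ziegler applies. It holds for every $p$ and $k$.

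\begin{theorem}[{\cite[Corollary 1.23]{btz}}]\label{thm:btz}
If $f\in L^\infty(\mu)$ and $\|f\|_{U^k}>0$, then $\int f\bar\phi\,d\mu\ne0$ for some phase polynomial $\phi$.
\end{theorem}

If $\phi$ has degree at most $e\ge1$, then $\Delta_{s_1}\cdots\Delta_{s_e}\phi$ is a constant and is a character in each $s_i$. So $\phi^p$ has degree at most $e-1$. By induction, a constant multiple of $\phi$ takes values in the $p^e$th roots of unity. By Lemma \ref{lem:basic}(1), applied along orbits, the level sets of $\phi$ belong to $\mY$. Consequently
\begin{equation}\label{eq:uniform}
\E(f\mid\mY)=0\quad\implies\quad\|f\|_{U^k}=0\text{ for all }k .
\end{equation}

The next proposition is proved by Bergelson's PET induction \cite{b87}. It is the only step that needs all degrees to be below $p$.

\begin{proposition}\label{prop:pet}
Let $S_0,\dots,S_k\in\mO[x]$ have degree less than $p$ and nonconstant pairwise differences. Let $f_0,\dots,f_k:X\to[-1,1]$ be measurable, with $\E(f_i\mid\mY)=0$ for some $i$. Then $\UClim_n\int\prod_jT_{S_j(n)}f_j\,d\mu=0$.
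\end{proposition}

\begin{proof}
We may assume $k\ge1$. Relabel so that $i=1$ and $S_1-S_0$ has the largest degree among the $S_1-S_j$, and subtract $S_0$ from every polynomial. Then $(S_1,\dots,S_k)$ is \emph{nice}: its members and their differences are nonconstant, and $S_1$ has the largest degree $D<p$. We show that for every nice family, $u_n=\prod_{j\ge1}T_{S_j(n)}f_j$ has $\UClim_nu_n=0$ in $L^2$. We use van der Corput's inequality: for a F{\o}lner sequence $(\Phi_N)$ and a finite subgroup $V$,
\begin{equation}\label{eq:vdc}
\limsup_N\|\E_{n\in\Phi_N}u_n\|_2^2\le\E_{s\in V}\limsup_N|\E_{n\in\Phi_N}\langle u_{n+s},u_n\rangle| .
\end{equation}

Let $D=1$. After absorbing constant terms into the $f_j$, we have $S_j=c_jx$ with distinct nonzero $c_j$. We claim that $\limsup_N\|\E_{n\in\Phi_N}u_n\|_2\ll\|f_1\|_{U^{k+1}}$ for all $f_j:X\to[-1,1]$, with a constant depending only on the $c_j$. Indeed, $\langle u_{n+s},u_n\rangle=\int\prod_jT_{(c_j-c_k)n}\Delta_{c_js}f_j\,d\mu$. So the upper limit on the right of \eqref{eq:vdc} is $\ll\|\Delta_{c_1s}f_1\|_{U^k}$, trivially if $k=1$ and by induction on $k$ otherwise. As $c_1\mO$ has finite index, H\"older's inequality bounds the limiting average over $s$ by $O(\|f_1\|_{U^{k+1}}^2)$. The claim and \eqref{eq:uniform} settle this case.

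For $D\ge2$, we use lexicographic induction on $(w_{p-1},\dots,w_1)$, where $w_j$ counts the distinct leading terms of degree $j$ in the family. In $\langle u_{n+s},u_n\rangle$, merge the two factors belonging to each linear $S_j$. This leaves the list of all $S_j(x)$, together with $S_j(x+s)$ for $\deg S_j\ge2$. The function attached to $S_1(x)$ is still $f_1$. If $2\le\deg S_j<p$, then $S_j(x+s)-S_{j'}(x)$ is constant for at most one $s$. So for all but finitely many $s$, the list has nonconstant differences.

If some members of the list have a leading term different from that of $S_1$, let $S_*$ be one of them of least degree. Otherwise choose $S_*$ in the list to maximize $\deg(S_1-S_*)$. In both cases, subtracting $S_*$ from the other members gives a nice family, headed by $S_1-S_*$, with a smaller vector $(w_j)$. By induction and the Cauchy--Schwarz inequality, $\UClim_n\langle u_{n+s},u_n\rangle=0$ for all but finitely many $s$. Now apply \eqref{eq:vdc}.
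\end{proof}

We next describe the factors $Y_j$. Such towers of abelian extensions are familiar from \cite{btz}, and the version we need is elementary.

\begin{lemma}\label{lem:tower}
For $j\ge1$ we may identify $Y_j$ with $Y_{j-1}\times U$, with the product measure, where $U$ is an at most countable power of $\F_p$ whose coordinate functions $\xi_a$ lie in $\mA_j$. The action is
\[
T_s(y,u)=\big(T_sy,\ u+(\partial_s\xi_a(y))_a\big).
\]
If $G\in\mA_e$ is $\mY_j$-measurable, then $G(y,u)$ depends on only finitely many coordinates of $u$ and has degree at most $e$ in $u$. Moreover $G(\cdot,u_0)\in\mA_{e+je}$ for every $u_0\in U$.
\end{lemma}

\begin{proof}
By ergodicity, a nonzero $G\in\mA_e$ has a difference of order at most $e$ that is a nonzero constant. So $\mu(G\ne0)\ge2^{-e}$. Thus $\mA_e$ is discrete for convergence in measure, and hence countable.

Let $(\xi_a)$ be a basis of $\mA_j$ modulo its $\mY_{j-1}$-measurable elements, and let $\xi$ be a nontrivial linear combination of the $\xi_a$. Since $\partial_s\xi\in\mA_{j-1}$, the function $e_p(-\xi)\,\E(e_p(\xi)\mid\mY_{j-1})$ is invariant, hence constant. The constant is zero, because $\xi$ is not $\mY_{j-1}$-measurable. So the $\xi_a$ are uniform, mutually independent, and jointly independent of $\mY_{j-1}$. This gives the product description.

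Translations by $U$ commute with $T$ and act continuously in measure. By discreteness, $G$ is fixed by an open subgroup of $U$. The $e$-fold differences $\partial_{s_1}\cdots\partial_{s_e}G$ are constant, so any difference of $G$ in the variable $u$ lies in $\mA_{e-1}$, where $\mA_{-1}=0$. Hence $G$ has degree at most $e$ in $u$. Write $\nabla^\alpha$ for iterated differences along the coordinate directions of $U$. Newton's formula gives
\[
G(y,u_0)=\sum_\alpha\binom{u_0-u}{\alpha}\nabla^\alpha G(y,u),
\]
a finite sum over multi-indices with entries below $p$ and $|\alpha|\le e$. Each summand lies in $\mA_{je+e}$.
\end{proof}

We climb this tower with a strengthened recurrence statement, which carries an extra polynomial constraint from each level to the one below it.

\begin{proposition}\label{prop:climb}
Let $h\in\mO[x]$ be intersective with $p\nmid\deg h$, and let $Q_1,\dots,Q_k\in\mO[y]$ vanish at $0$. Let $A\in\mY_j$ have positive measure. Let $s\mapsto G_s$ be a function of finite degree from $\mO$ to the $\mY_j$-measurable elements of some $\mA_e$, with $G_0=1$. Then, for every F{\o}lner sequence $(\Phi_N)$,
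\[
\liminf_{N\to\infty}\E_{n\in\Phi_N}\ \mu\Big(\{G_{h(n)}\ne0\}\cap\bigcap_{i=1}^kT_{Q_i(h(n))}^{-1}A\Big)>0 .
\]
\end{proposition}

\begin{proof}
We use induction on $j$. If $j=0$, then $A=X$ and each $G_s$ is a constant $F(s)$, with $F(0)=1$. By Theorem \ref{thm:closure}, $F\circ h\ne0$. Lemma \ref{lem:basic}(3) gives the conclusion.

Let $j\ge1$, write $Y_j=Y_{j-1}\times U$, and put $\eps=2^{-e}/(2k)$. By martingale convergence, each fiber $A_y$ of positive measure fills a proportion at least $1-\eps$ of some cylinder set in $U$. There are countably many cylinders, so one cylinder $C$ works for all $y$ in a set $A'\subseteq Y_{j-1}$ of positive measure. Let $J$ be the finite set of coordinates that define $C$, fix $u_0\in C$, and put
\[
G_s'(y)=G_s(y,u_0)\prod_{i=1}^k\prod_{a\in J}\Big(1-\big(\partial_{Q_i(s)}\xi_a(y)\big)^{p-1}\Big).
\]
Evaluation at $u_0$ is linear, and $s\mapsto\partial_s\xi_a$ has degree at most $j$. By Lemmas \ref{lem:tower} and \ref{lem:basic}(1), the pair $(A',G')$ satisfies the hypotheses at level $j-1$.

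Suppose that $G'_s(y)\ne0$ and $T_{Q_i(s)}y\in A'$ for all $i$. Then $G_s(y,\cdot)$ is nonzero at $u_0$. By Lemma \ref{lem:basic}(3), it is nonzero on a proportion at least $2^{-e}$ of $C$. Also, each $T_{Q_i(s)}$ maps $\{y\}\times C$ onto $\{T_{Q_i(s)}y\}\times C$ by a translation. Hence a proportion at least $2^{-e}-k\eps=2^{-e-1}$ of the $u\in C$ satisfy $G_s(y,u)\ne0$ and $T_{Q_i(s)}(y,u)\in A$ for all $i$. Writing $m_U$ for Haar measure on $U$, we obtain for every $s$
\[
\mu\Big(\{G_s\ne0\}\cap\bigcap_iT_{Q_i(s)}^{-1}A\Big)\ge2^{-e-1}m_U(C)\ \mu\Big(\{G'_s\ne0\}\cap\bigcap_iT_{Q_i(s)}^{-1}A'\Big).
\]
Take $s=h(n)$ and apply the induction hypothesis.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:multiple}]
(i)$\implies$(ii). Changing notation, write $\mS=\{Q_1\circ h,\dots,Q_k\circ h\}$ with distinct $Q_i\in K[y]$ that vanish at $0$. The members of $\mS$ have degree less than $p$ and nonconstant differences, and $1\le\deg h<p$. Choose $b\in\mO\setminus\{0\}$ with $Q_i(by)\in\mO[y]$ for all $i$, and a root class $a+b\mO$ of $h$. Then $h(a+bx)/b$ lies in $\mO[x]$ and is intersective. By restricting $n$ to this class, we may assume that $Q_i\in\mO[y]$.

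It suffices to show that every F{\o}lner sequence satisfies
\begin{equation}\label{eq:goal}
\liminf_{N\to\infty}\E_{n\in\Phi_N}\ \mu\Big(\bigcap_iT_{Q_i(h(n))}^{-1}A\Big)>0 .
\end{equation}
Indeed, if (ii) failed, there would be a F{\o}lner sequence with the measure at most $1/N$ throughout $\Phi_N$. By the ergodic decomposition and Fatou's lemma, we may assume that the system is ergodic.

By Proposition \ref{prop:pet}, we may replace each copy of $1_A$ in \eqref{eq:goal} by $f=\E(1_A\mid\mY)$. We have $f\ge\mu(A)1_{A_1}$, where $A_1=\{f\ge\mu(A)\}\in\mY$ has positive measure. We pass to a finite level as in \cite{fk}. For large $j$, the set $A_2=\{\E(1_{A_1}\mid\mY_j)>1-\frac1{2k}\}$ has positive measure, and
\[
\mu\Big(\bigcap_iT_{s_i}^{-1}A_1\Big)\ge\frac12\,\mu\Big(\bigcap_iT_{s_i}^{-1}A_2\Big)\qquad\text{for all }s_1,\dots,s_k\in\mO .
\]
Proposition \ref{prop:climb}, applied to $A_2$ with $G_s=1$, now gives \eqref{eq:goal}.

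The implication (ii)$\implies$(iii) follows from the correspondence principle, since a syndetic set is infinite and distinct polynomials agree at only finitely many points. The implication (iii)$\implies$(iv) is clear, and (iv)$\implies$(i) was proved in Section \ref{sec:necessity}.
\end{proof}

\section{Open problems}\label{sec:open}

\subsection{A fixed family in large characteristic}
Theorem \ref{thm:multiple} treats all finite subsets of a module at once, so it does not decide every individual family. The cubic counterexample in Corollary \ref{cor:conjecture} uses a number of polynomials that depends on $p$.

\begin{question}
Is joint intersectivity sufficient for the polynomial Szemer\'edi theorem when $p$ is large in terms of both the number of polynomials and their degrees?
\end{question}

\subsection{Higher degrees}
Theorem \ref{thm:closure} and Proposition \ref{prop:climb} only require $p\nmid\deg h$.

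\begin{question}
Does Szemer\'edi's theorem hold along every intersective $h\in\mO[x]$ with $p\nmid\deg h$?
\end{question}

\subsection{Bounds}
Our results are qualitative. Power savings are known over $\F_q[t]$ for polynomials with zero constant term \cite{ls}, and have been announced over $\Z$ for all intersective polynomials \cite{openai}.

\begin{question}
Does the Furstenberg--S\'ark\"ozy theorem over $\F_q[t]$ hold with a power saving for every strongly intersective polynomial?
\end{question}

\end{document}
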